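\documentclass[a4paper,12pt]{article}
\usepackage[hmargin=3cm,vmargin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,titlesec}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\titleformat{\section}{\centering\scshape}{\S\arabic{section}.}{.5em}{}
\titleformat{\subsection}{\slshape\bfseries}{}{0em}{}

\newcommand{\RC}{\operatorname{RC}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cl}[1]{\overline{#1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm2}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\title{The actions of alternating and symmetric groups\\ of bounded relational complexity}
\author{Claude}
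\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gill and Guillot have shown that, for $n\ge 6$, an action of $A_n$ of relational complexity $2$ has only trivial and regular orbits. We treat an arbitrary bound $k$ on the complexity. Each proper point stabilizer is then a split extension of a group generated by disjoint cycles by a group whose elementary abelian subgroups have rank at most $30k^2$, and the exponent $2$ is best possible.

This restriction, together with a second one concerning supports, admits a converse. We thus determine the relational complexity of every action of $A_n$, and likewise of $S_n$, up to a polynomial which does not depend on $n$.
\end{abstract}

\section{Introduction}

When a group $G$ acts on a finite set $\Omega$, one can try to decide whether two tuples of points lie in the same orbit by comparing their subtuples of length $k$. The least $k\ge2$ for which this test never fails is the \emph{relational complexity} $\RC(G,\Omega)$, and the action is \emph{binary} when this number is $2$. Our subject is the relational complexity of the actions of the alternating and symmetric groups, with no assumption of primitivity or transitivity.

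The invariant comes from Lachlan's theory of homogeneous structures: $\RC(G,\Omega)\le k$ says that $G$ induces the full automorphism group of a homogeneous structure on $\Omega$ whose relations have arity at most $k$ (see \cite{Ch}). From that point of view one would like to recognize, for every $k$, the actions of complexity at most $k$.

Most of the work so far concerns $k=2$. The primitive binary groups are known \cite{GLS}. Gill and Guillot \cite{GG} proved that every orbit in a binary action of $A_n$, $n\ge6$, is trivial or regular, and other simple groups have since been treated in \cite{GG2,GGL,dVG}. For larger $k$ there are results on particular actions of $A_n$ and $S_n$, such as those on subsets and on partitions \cite{CMS,Ch} and those whose stabilizers are primitive on $\{1,\dots,n\}$ \cite{RW}. We know of no earlier description covering all stabilizers.

The main tool of \cite{GG} is a graph on a conjugacy class, and it is specific to binary actions. We use the following substitute. For $W\le G$, let $\cl W$ be the intersection of the point stabilizers which contain $W$ (and $\cl W=G$ if there are none).

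\begin{lem}\label{l:closure}
Suppose that $\RC(G,\Omega)\le k$. If any $k$ of the cosets $W_1g_1,\dots,W_tg_t$ have a common element, then so do all the cosets $\cl{W_1}g_1,\dots,\cl{W_t}g_t$. Moreover, $N_G(W)$ normalizes $\cl W$ for every $W\le G$.
\end{lem}

Small subgroups of $A_n$ have large centralizers, and this will give us enough control over $\cl W$ without knowing the stabilizers in advance.

To state the main result we need two invariants of a subgroup $H\le A_n$, both defined by its action on $X=\{1,\dots,n\}$. Let $N(H)$ be the largest normal subgroup of $H$ which is generated by disjoint cycles of prime length. Call an element of prime order \emph{loose} in $H$ if each of its cycles belongs to $H$, and call the other elements of prime order in $H$ \emph{tied}. Then:
\begin{itemize}
\item $r(H)$ is the largest rank of an elementary abelian subgroup of $H/N(H)$;
\item $s(H)$ is the largest ratio $|\supp x|/|\supp y|$, where $x,y\in H$ have the same prime order, $x$ is loose and $y$ is tied. If there is no such pair, $s(H)=0$.
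\end{itemize}

\begin{thm}\label{t:alt}
There is an absolute constant $C$ with the following property. Let $A_n$ act on $\Omega$, where $n\ge5$, and let $H$ range over the stabilizers of points in the nontrivial orbits.
\begin{enumerate}
\item If $\RC(A_n,\Omega)\le k$, then every $H$ splits over $N(H)$ and satisfies
\[ r(H)\le 30k^2,\qquad s(H)\le 3k. \]
\item If $w\ge2$ is an integer and $r(H),s(H)\le w$ for every $H$, then $\RC(A_n,\Omega)\le w^C$.
\end{enumerate}
\end{thm}

So a family of actions of alternating groups has bounded complexity if and only if $r$ and $s$ are bounded on its proper stabilizers. Since $N(H)$ has odd order, part (1) bounds the $2$-rank of $H$ itself by $30k^2$. The two parts together show that the complexity of an intransitive action is bounded by a polynomial in the largest complexity of an orbit.

For $S_n$ one must allow for transpositions in $H$. The subgroup $N(H)$ is then enlarged to contain the group $Y(H)$ that they generate (see \S\ref{s:back}), and $r(H)$ and $s(H)$ are defined as before. One new invariant is needed: $m(H)$ is the length of the second longest orbit of $Y(H)$ on $X$, repeated lengths being counted. Note that $m(H)=1$ when $H\le A_n$.

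\begin{thm}\label{t:sym}
There is an absolute constant $C$ with the following property. Let $S_n$ act on $\Omega$ with no orbit of length $2$, where $n\ge5$, and let $H$ range over the stabilizers of points in the nontrivial orbits.
\begin{enumerate}
\item If $\RC(S_n,\Omega)\le k$, then every $H$ splits over $N(H)$ and satisfies
\[ r(H)\le 30k^2,\qquad s(H)\le 3k,\qquad \log_2m(H)<2k+1. \]
\item If $w\ge2$ is an integer and $r(H),s(H),\log_2m(H)\le w$ for every $H$, then $\RC(S_n,\Omega)\le w^C$.
\end{enumerate}
\end{thm}

An action of $S_n$ with an orbit of length $2$ has the same complexity as its restriction to $A_n$, up to a factor $2$ (Example~\ref{e:sign}). Thus all actions of both groups are covered.

The examples in \S\ref{s:ex} show that each of the three bounds in (1) has the right order of growth. The proof of (1) does not use the classification of finite simple groups. That of (2) does, and we have not computed $C$. The theorems do not give an exact list of actions for a given $k$, as \cite{GG} does for $k=2$. Such lists would determine, to within $1$, the Helly dimension of every finite group (Example~\ref{e:semireg}).

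\section{Background on cosets and cycles}\label{s:back}

\subsection{Complexity as a Helly property}

Groups and sets are finite, actions are on the right, and cosets are right cosets. A system $(C_i)$ of cosets, where $C_i$ is a coset of $H_i$, is \emph{consistent} if its members have a common element, and \emph{$h$-consistent} if any $h$ or fewer of them do. For a set $I$ of indices we put $C_I=\bigcap_{i\in I}C_i$ and $H_I=\bigcap_{i\in I}H_i$, an empty intersection being the ambient group.

For $\alpha,\beta\in\Omega$, the set $\{g:\alpha^g=\beta\}$ is empty or a coset of $G_\alpha$. Hence the definition of relational complexity may be read as follows: for $k\ge2$, we have $\RC(G,\Omega)\le k$ \emph{if and only if every $k$-consistent system of cosets of point stabilizers is consistent}.

\begin{proof}[Proof of Lemma~\ref{l:closure}]
The cosets $G_\alpha g_i$, for all pairs $(\alpha,i)$ with $W_i\le G_\alpha$, form a $k$-consistent system, so they have a common element. For the last statement, note that $N_G(W)$ permutes the stabilizers containing $W$.
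\end{proof}

The last observation is also exploited, for cyclic $W$, by del Valle and Gill \cite[\S2]{dVG}.

Following Domokos \cite{Do}, the \emph{Helly dimension} $\kappa(\Gamma)$ of a group $\Gamma$ is the least $h\ge1$ such that every $h$-consistent system of cosets of arbitrary subgroups of $\Gamma$ is consistent. The next lemma is a relative form of \cite[Lemma 2.4]{DS}.

\begin{lem}\label{l:shrink}
Let $J$ be a set of indices and let $T\trianglelefteq H_J$. If $(C_i)$ is $(|J|+h\,\kappa(H_J/T))$-consistent, then there is a coset $B\subseteq C_J$ of $T$ such that $(C_i\cap B)$ is $h$-consistent.
\end{lem}

\begin{proof}
After a translation we may suppose that $C_J=H_J$. The images in $H_J/T$ of the cosets $C_{I\cup J}$, for $|I|\le h$, form a $\kappa(H_J/T)$-consistent system. Take for $B$ a common element.
\end{proof}

\begin{ex}\label{e:sign}
Let $S_n$ act on $\Omega$. The lemma, with $J=\emptyset$ and $T=A_n$, gives $\RC(S_n,\Omega)\le2\RC(A_n,\Omega)$. If there is an orbit of length $2$, then each stabilizer in $A_n$ is an intersection of two stabilizers in $S_n$, and so $\RC(A_n,\Omega)\le\RC(S_n,\Omega)$.
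\end{ex}

The \emph{sectional rank} of a group is the largest rank of an elementary abelian section.

\begin{lem}\label{l:kappa}
Let $\Gamma$ be a group.
\begin{enumerate}
\item If $T\trianglelefteq\Gamma$, then $\kappa(\Gamma)\le\kappa(T)\kappa(\Gamma/T)$.
\item Some subgroup of $\Gamma$ has an irredundant generating set of size $\kappa(\Gamma)-1$. In particular $\kappa(\Gamma)\le1+\log_2|\Gamma|$.
\item If $\Gamma$ is nilpotent of sectional rank at most $\rho$, then $\kappa(\Gamma)\le\rho+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma~\ref{l:shrink}. For (2) we may suppose that $\Gamma\ne1$. Take a minimal inconsistent system $C_0,\dots,C_h$ with $h=\kappa(\Gamma)-1$, and pick $g_j\in\bigcap_{i\ne j}C_i$. Translate so that $g_0=1$. Then $C_1,\dots,C_h$ are subgroups, and $g_j\in C_i$ exactly when $i\ne j$. So $g_1,\dots,g_h$ is irredundant.

For $p$-groups, (3) follows from (2) and Burnside's basis theorem. In a nilpotent group every coset is the product of its projections to the Sylow subgroups, which gives the general case.
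\end{proof}

\subsection{Cycles of prime length}

Supports always refer to $X=\{1,\dots,n\}$. Cycles are nontrivial, and are regarded as elements of $S_n$.

Call a subgroup of $S_n$ \emph{basic} if it is a direct product of groups with disjoint supports, each of which is either the symmetric group on its support or generated by a cycle of odd prime length. Its orbits are accordingly \emph{symmetric} or \emph{cyclic}; fixed points count as symmetric orbits. For $H\le S_n$, let $N(H)$ be generated by $Y(H)$ and by the cycles of prime length in the Fitting subgroup of $H$. By the next lemma, this agrees with the earlier definition when $H\le A_n$. For stabilizers of odd order, the Sylow subgroups of $N(H)$ already appear in \cite[\S3]{GG}.

\begin{lem}\label{l:N}
The group $N(H)$ is the largest normal basic subgroup of $H$. It has a complement $K$ in $H$ such that:
\begin{enumerate}
\item no element of $K$ has a cycle belonging to $N(H)$;
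\item no transposition in $H$ exchanges two points of the same $K$-orbit.
\end{enumerate}
\end{lem}

\begin{proof}
If a $p$-cycle, $p$ prime, preserves a partition, then it fixes every part of size greater than $1$; otherwise the $p$ images of that part would be disjoint subsets of its support. Apply this to the orbits of $Y(H)$. We find that
\begin{equation}\label{eq:Y}
\begin{gathered}
\text{a cycle of prime length in $H$ either lies in $Y(H)$}\\
\text{or fixes the support of $Y(H)$ pointwise.}
\end{gathered}
\end{equation}
Two overlapping cycles of prime length in a nilpotent group generate the same subgroup. Indeed, cycles of different prime lengths would commute, and so have equal supports, which is absurd. Two overlapping $p$-cycles generate a $p$-group moving fewer than $2p$ points, and such a group has order $p$. It follows that $N(H)$ is basic. It is clearly normal, and it contains every normal basic subgroup, since the cyclic factors of such a subgroup generate an abelian normal subgroup of $H$.

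Define a \emph{marking} to be a choice of a linear order on each symmetric orbit of $N(H)$, and of a point in each cyclic orbit. The group $H$ permutes the markings and $N(H)$ does so regularly, so the stabilizer $K$ of a marking is a complement. An element of $K$ which preserves an orbit of $N(H)$ fixes it pointwise if it is symmetric, and fixes one of its points if it is cyclic. This gives (1) and (2).
\end{proof}

The remaining cycles in $H$ can be traded for involutions. Let us say that commuting elements $e_1,\dots,e_t\in H$ of the same prime order form a \emph{separated family} if each $e_i$ has a cycle $z_i\notin H$ whose support is fixed pointwise by every $e_j$ with $j\ne i$.

\begin{lem}\label{l:trade}
Let $p$ be a prime. If $H\smallsetminus N(H)$ contains $t$ disjoint $p$-cycles, then $H$ contains a separated family of $t$ involutions.
\end{lem}

\begin{proof}
We may suppose that $t\geq1$, so that $p$ is odd. Join two $p$-cycles of $H\smallsetminus N(H)$ when their supports meet. The connected components generate subgroups with disjoint supports, and $H$ permutes these subgroups. Let $D$ be one of them. By \eqref{eq:Y}, no transposition on the support of $D$ lies in $H$. So it suffices to find a separated family of $u$ involutions in $D$, where $u\ge1$ is the number of the given cycles lying in $D$.

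The group $D$ is transitive on its support, and it is primitive there by the remark which opens the previous proof. It does not have order $p$, for otherwise its conjugates would generate a normal basic subgroup of $H$. Hence $D$ is $2$-transitive, by Burnside's theorem if its degree is $p$ and by Jordan's if its degree is larger \cite[11.7, 13.1]{Wi}. So $D$ contains an involution, which settles the case $u=1$.

If $u\ge2$, the degree is at least $up\ge\max(p+3,2u+2)$. A primitive group of degree at least $p+3$ with a $p$-cycle contains the alternating group \cite[13.9]{Wi}. Take disjoint transpositions $\tau_0,\dots,\tau_u$ on the support of $D$, and use $\tau_0\tau_1,\dots,\tau_0\tau_u$.
\end{proof}

\begin{coro}\label{c:loose}
Suppose that all involutions of $Q\le S_n$ are loose in $Q$. Then every cycle of prime length in $Q$ lies in $N(Q)$. If, in addition, all elements of prime order $p$ are loose in $Q$, then $p$ does not divide $|Q:N(Q)|$.

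Consequently, a group is basic if and only if all its elements of prime order are loose, and an intersection of basic groups is basic.
\end{coro}

\begin{proof}
The first statement is Lemma~\ref{l:trade} with $t=1$. Under the second hypothesis all elements of order $p$ lie in $N(Q)$, so a complement contains none. The rest follows.
\end{proof}

\section{Alternating and symmetric groups}\label{s:lower}

This section is devoted to part (1) of Theorems~\ref{t:alt} and~\ref{t:sym}. Passing to an orbit does not increase the complexity, and the splitting is given by Lemma~\ref{l:N}, so what we must prove is the following.

\begin{thm2}
Let $G$ be $A_n$ or $S_n$, with $n\ge5$, and let $H$ be a subgroup of $G$ not containing $A_n$. If the action of $G$ on the cosets of $H$ has complexity at most $k$, then $r(H)\le30k^2$, $s(H)\le3k$ and $m(H)<2^{2k+1}$.
\end{thm2}

We keep these hypotheses throughout the section, and $p$ always denotes a prime. To bound the rank of an elementary abelian subgroup we shall bound, in turn, the size of a base and the length of an orbit.

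\subsection{Groups with large normalizers}

Here are the two facts which allow us to control the groups $\cl W$.

\begin{lem}\label{l:fix}
Let $L\le S_n$ be normalized by $\Alt(F)$, where $F\subseteq X$ and $|F|\ge5$. Then $L$ contains $\Alt(F)$ or fixes $F$ pointwise.
\end{lem}

\begin{proof}
Suppose that $\Alt(F)\not\le L$, and put $M=L\Alt(F)$. The maximal sets $F'$ with $|F'|\ge3$ and $\Alt(F')\le M$ are pairwise disjoint, and $M$ permutes them. If $F'$ is the one containing $F$, then the simple group $\Alt(F')$ meets $L$ trivially. So it embeds in $M/L$, and $F'=F$.

For $x\in L$, the groups $\Alt(F)$ and $\Alt(F^x)$ have the same nonabelian image in $M/L$. They cannot commute, and therefore $F^x=F$. Thus $[L,\Alt(F)]\le L\cap\Alt(F)=1$, and $L$ fixes $F$ pointwise.
\end{proof}

\begin{lem}\label{l:rigid}
Let $z_1,\dots,z_u$ be disjoint $p$-cycles, $u\ge2$, with supports $O_1,\dots,O_u$, and put $Z=\langle z_1,\dots,z_u\rangle$. Let $c$ be supported on $\bigcup O_i$ and satisfy $z_i^c=z_{i+1}$, with indices modulo $u$. Suppose that $L\le S_n$ is normalized by $Z$ and by $c$, and that $L\cap Z=1$. Then each $x\in L$ agrees on $\bigcup O_i$ with a power of $z_1\cdots z_u$.
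\end{lem}

\begin{proof}
First, no $x\in L$ takes a point of $O_i$ into $O_j$ for $j\ne i$. Otherwise $\langle z_i^x,z_j\rangle$ moves fewer than $2p$ points, and so has $\langle z_i^x\rangle$ and $\langle z_j\rangle$ as Sylow subgroups. These are then conjugate in $LZ$. So $\langle z_i\rangle$ and $\langle z_j\rangle$ have the same image in the abelian group $LZ/L\cong Z$, which is false.

Now suppose that $x\in L$ and $a\in O_i$, with $a^x\notin O_i$. By the above, $c$ fixes $a^x$. Hence the element $x^cx^{-1}$ of $L$ takes $a^c\in O_{i+1}$ to $a$, a contradiction. Thus $L$ preserves each $O_i$.

It follows that $[x,z_i]$ lies in $D=L\cap\Sym(O_i)$. The group $D$ is normal in $D\langle z_i\rangle$, which is transitive of prime degree. If $D$ were nontrivial, it would be transitive and would contain all Sylow $p$-subgroups of $D\langle z_i\rangle$, contrary to $z_i\notin L$. So $x$ centralizes each $z_i$, and agrees on $\bigcup O_i$ with some $z\in Z$. Finally $z^{-1}z^c=x^{-1}x^c\in L\cap Z=1$, so $z$ is a power of $z_1\cdots z_u$.
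\end{proof}

\subsection{When there are many short orbits}

Our first use of Lemma~\ref{l:closure} is modelled on Cherlin's computation for the natural action of $A_n$, which is recalled in \cite[\S2]{GG}.

\begin{lem}\label{l:class}
Suppose that we are given $t$ disjoint $p$-cycles $z_i$, none of them in $H$, such that $z_iz_j^{-1}\in H$ for all $i,j$. Then $t\le2k$.
\end{lem}

\begin{proof}
Assume that $t\ge2k+1$, so that $n>2kp\ge8$.

We claim that if $W\le H\cap A_n$ moves fewer than $n/2$ points, then $\cl W$ fixes pointwise the set $F$ of fixed points of $W$ in $X$. If not, Lemma~\ref{l:fix} shows that every conjugate of $H$ containing $W$ also contains $\Alt(F)$. Choose $g\in A_n$ taking $X\smallsetminus F$ into $F$. Then $W^g\le\Alt(F)\le H$, and so $\Alt(F^g)\le H$. The sets $F$ and $F^g$ meet and cover $X$. Hence $A_n\le H$, a contradiction, and the claim holds.

Now take $k+1$ of the cycles, say $z_0,\dots,z_k$. For $0\le i\le k$, let $W_i$ be generated by the elements $z_jz_l^{-1}$ with $j,l\in\{0,\dots,k\}\smallsetminus\{i\}$. The coset $W_iz_jz_0^{-1}$ is the same for all $j\ne i$, and any $k$ of these $k+1$ cosets meet. Lemma~\ref{l:closure} provides $x\in H$ with $xz_0\in\cl{W_i}z_j$ whenever $i\ne j$. By the claim, $xz_0$ fixes the support of each $z_i$ pointwise, as well as all points outside these supports. So $z_0=x^{-1}\in H$, a contradiction.
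\end{proof}

\begin{prop}\label{p:short}
A separated family in $H$ has at most $6k$ members.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_{6k+1}$ be a separated family of elements of order $p$, with cycles $z_i$ as in the definition. These cycles are disjoint. Put $\ell=4k$ and $E=\langle e_1,\dots,e_\ell\rangle$, an elementary abelian group of rank $\ell$.

We first check that $C_{S_n}(W)$ normalizes $\cl W$ for every $W\le E$. This is clear if $G=S_n$, so let $G=A_n$. The set $F$ of fixed points of $E$ has size at least $4k+2$. By Lemma~\ref{l:class}, applied to transpositions, $H$ does not contain $\Alt(F)$. So $\cl W$ fixes $F$ pointwise by Lemma~\ref{l:fix}. A transposition on $F$ therefore centralizes both $W$ and $\cl W$, and together with $C_{A_n}(W)$ it generates $C_{S_n}(W)$.

Call distinct indices $i,j\le\ell$ equivalent if $H\cap\langle z_i,z_j\rangle\ne1$, that is, if $z_iz_j^{-\lambda}\in H$ for some $\lambda$ prime to $p$. Together with equality, this is an equivalence relation. After replacing the cycles in a class by suitable powers, we may apply Lemma~\ref{l:class}; so each class has size at most $2k=\ell/2$. By Dirac's theorem, the graph joining inequivalent indices has a Hamiltonian cycle. Renumber so that $i$ and $i+1$ are inequivalent for all $i$ modulo $\ell$.

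Let $W_i\le E$ consist of the elements in which $e_i$ and $e_{i+1}$ have the same exponent. It is centralized by $z_i$, by $z_{i+1}$, and by an involution on their supports which interchanges them. By Lemma~\ref{l:rigid}, every element of $\cl{W_i}$ acts on these two supports as a power of $z_iz_{i+1}$.

Consider the cosets $W_1,\dots,W_{\ell-1},W_\ell e_1$. All but the last contain $1$, and for $i<\ell$ all but the $i$th contain $e_1\cdots e_i$. By Lemma~\ref{l:closure} there exists
\[ x\in\cl{W_1}\cap\dots\cap\cl{W_{\ell-1}}\cap\cl{W_\ell}\,e_1. \]
The first $\ell-1$ conditions show that $x$ acts on the supports of $z_1$ and $z_\ell$ as a power of $z_1z_\ell$. The last shows the same for $xe_1^{-1}$. This is absurd.
\end{proof}

\subsection{When there is a long orbit}

\begin{lem}\label{l:long}
Let $E\le H$ be elementary abelian of order $p^k$, and let $\Delta\subseteq X$ be a union of regular $E$-orbits with $|\Delta|\ge p^{2k+2}$. Then there are a subgroup $W$ of index $p$ in $E$ and an identification $\Delta=W\times\{1,\dots,M\}$, in which the fibres $W\times\{j\}$ are the $W$-orbits, such that $H$ contains the copy of $A_M$ acting on the second coordinate and fixing $X\smallsetminus\Delta$. Here $M\ge2^{k+3}$.
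\end{lem}

\begin{proof}
View $E$ as $\mathbb F_p^k$. The affine hyperplanes $x_1=0$, \dots, $x_k=0$ and $x_1+\dots+x_k=1$ form a $k$-consistent but inconsistent system of cosets $W_ig_i$. Take $x\in\bigcap\cl{W_i}g_i$ and $a\in\Delta$. If each $\cl{W_i}$ preserved the $W_i$-orbit of $a$, then $a^x$ would lie in $a^{W_ig_i}$ for all $i$. This is impossible, as $E$ is regular on $a^E$. So for one of these subgroups $W$, the orbit $\Lambda$ of $a$ under $L=\cl W$ is strictly larger than $a^W$.

Identify $\Delta$ with $W\times\{1,\dots,M\}$ as a $W$-set, and let $A$ be the resulting copy of $A_M$. Certainly $M\ge p^{k+3}$. The group $A$ consists of even permutations and centralizes $W$, so it normalizes $L$ and permutes the $L$-orbits. If $\Lambda$ contains a point outside $\Delta$, then $A$ preserves $\Lambda$. Otherwise $\Lambda$ contains two fibres, and $A$ is primitive on the set of fibres. In both cases $\Delta\subseteq\Lambda$.

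Let $c,c'\in A$ correspond to two $3$-cycles which do not commute. The average of $|\supp(c^y)\cap\supp(c')|$ over $y\in L$ is
\[ \frac{9|W|^2}{|\Lambda|}\le\frac9{p^4}<1. \]
So $[c^y,c']=1$ for some $y\in L$, and working modulo $L$ we find that $[c,c']\in L$. Thus $A\cap L$ is a nontrivial normal subgroup of the simple group $A$, and $A\le L\le H$.
\end{proof}

We can now bound $r(H)$. Let $K$ be the complement from Lemma~\ref{l:N}, and let $E\le K$ be an elementary abelian $p$-group.

Suppose that $E$ has an orbit $\Delta$ of length at least $p^{2k+2}$. A complement in $E$ to the stabilizer of a point of $\Delta$ is regular on $\Delta$, and we apply Lemma~\ref{l:long} to one of its subgroups of order $p^k$. In the resulting group $A_M\le H$, consider the elements $(1\;2)(2i+1\;\,2i+2)$ for $1\le i<2^{k+2}$. By Lemma~\ref{l:N}(2) none of their cycles on $X$ lies in $H$, so they form a separated family. As $2^{k+2}-1>6k$, this contradicts Proposition~\ref{p:short}. Hence all orbits of $E$ have length at most $p^{2k+1}$.

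Next let $\{a_1,\dots,a_t\}$ be a minimal subset of $X$ whose pointwise stabilizer in $E$ is trivial. Choose $e_i\in E$ moving $a_i$ and fixing the other $a_j$, and let $z_i$ be the cycle of $e_i$ through $a_i$. Since $E$ is abelian, $e_j$ fixes the support of $z_i$ pointwise for $j\ne i$. By Proposition~\ref{p:short}, at most $6k$ of the $z_i$ lie outside $H$. By Lemma~\ref{l:N}(1) the others lie in $H\smallsetminus N(H)$, and there are at most $6k$ of them by Lemma~\ref{l:trade} and Proposition~\ref{p:short}. So $t\le12k$, and the rank of $E$ is at most $12k(2k+1)\le30k^2$, as required.

The bound on $m(H)$ comes from the same lemma. Suppose that $Y(H)$ has two orbits $\Delta_1,\Delta_2$ of length at least $2^{2k+1}$. Choose an elementary abelian $E\le Y(H)$ of order $2^k$ with $2^{k+1}$ regular orbits in each of them, and let $\Delta$ be the union of these regular orbits. The group $A_M\le H$ has an element which fixes one fibre in $\Delta_1$ and takes another fibre in $\Delta_1$ into $\Delta_2$. This is impossible, because $H$ permutes the orbits of $Y(H)$.

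\subsection{When \texorpdfstring{$H$}{H} contains many cycles}

It remains to bound $s(H)$. Suppose that $H$ contains $b$ disjoint $p$-cycles, and let $y$ be a tied element of order $p$ whose number $u$ of cycles is as small as possible. Then $u\ge2$, and no cycle of $y$ lies in $H$. We shall prove that $b<(k+1)(u+1)$, which implies $b<3ku$. Assume the contrary.

After conjugating the $b$ cycles within $H$, we may suppose that they lie in a Sylow $p$-subgroup $P$ of $H$ containing $y$. The supports of the $p$-cycles in $P$ are equal or disjoint, and $y$ permutes them. So each is contained in $\supp y$ or disjoint from it, and at most $u$ of them meet $\supp y$. Hence there are disjoint $p$-cycles $z_1,\dots,z_b$ with $y=z_1\cdots z_u$ and $z_i\in H$ for $i>u$.

Put $Z=\langle z_1,\dots,z_b\rangle$. This is a subgroup of $G$, since $p=2$ forces $G=S_n$. For a set $J$ of indices, let $Z_J$ consist of the elements of $Z$ in which all $z_i$ with $i\in J$ have the same exponent. We have
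\[ H\cap Z=Z_{\{1,\dots,u\}}, \]
for any further element, multiplied by a suitable element of the right-hand side, would give a tied element with fewer than $u$ cycles.

Every permutation of the $z_i$ is induced by an element of $S_n$. When $p$ is odd, there is a $(p-1)$-cycle on the support of $z_b$ normalizing $\langle z_b\rangle$; it is an odd permutation which normalizes both $Z$ and $H\cap Z$. So, for either choice of $G$, each $Z_J$ with $|J|=u$ has the form $H^g\cap Z$ with $g\in G$.

Now let $|J|=u+2$. Intersecting over the $u$-subsets of $J$, we obtain $\cl{Z_J}\cap Z=Z_J$. As $|J|\ge4$, the group $\cl{Z_J}$ meets $\langle z_i,z_j,z_l\rangle$ trivially for any three indices $i,j,l\in J$. It is normalized by $Z$, and by an element of order $3$ on the supports of these three cycles which permutes them cyclically. Lemma~\ref{l:rigid} shows that
\begin{equation}\label{eq:const}
\text{each element of $\cl{Z_J}$ acts on $\textstyle\bigcup_{i\in J}\supp z_i$ as a power of $\textstyle\prod_{i\in J}z_i$.}
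\end{equation}

Read the first $(k+1)(u+1)$ indices modulo $(k+1)(u+1)$, and put
\[ J_j=\{j(u+1),\,j(u+1)+1,\,\dots,\,(j+1)(u+1)\}\qquad(0\le j\le k). \]
Consider the cosets $Z_{J_0},\dots,Z_{J_{k-1}},Z_{J_k}z_0$. All but the last contain $1$, and for $j<k$ all but $Z_{J_j}$ contain $z_0z_1\cdots z_{j(u+1)}$. Let $x$ be the element provided by Lemma~\ref{l:closure}. By \eqref{eq:const}, both $x$ and $xz_0^{-1}$ act on the supports of $z_0$ and $z_{k(u+1)}$ as a power of $z_0z_{k(u+1)}$. This contradiction finishes the proof of part (1) of both theorems.

\section{The converse}\label{s:upper}

We deal separately with groups of small rank and with basic groups, and then combine the two.

\subsection{Groups of small rank}

\begin{prop}\label{p:helly}
There is an absolute constant $C_0$ such that $\kappa(\Gamma)\le\rho^{C_0}$ for every group $\Gamma$ of sectional rank at most $\rho$, where $\rho\ge2$.
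\end{prop}

In this subsection all groups have sectional rank at most $\rho$, and \emph{bounded} means at most a fixed power of $\rho$. We write $F(\Gamma)\le F_2(\Gamma)$ for the first two terms of the Fitting series.

\begin{lem}\label{l:sol}
Let $\Gamma$ be soluble. Then every prime dividing $|\Gamma:F_2(\Gamma)|$ is at most $\rho+1$, and $\kappa(\Gamma)$ is bounded.
\end{lem}

\begin{proof}
For each chief factor $V$, the group $\Gamma/C_\Gamma(V)$ has a faithful absolutely irreducible representation of degree at most $\rho$. By the Fong--Swan theorem this lifts to a complex representation, which is again faithful. It\^o \cite{It} proved that a soluble complex linear group of degree $d$ has a normal Sylow $p$-subgroup for each $p>d+1$. Since $F(\Gamma)=\bigcap_VC_\Gamma(V)$, the group $\Gamma/F(\Gamma)$ has a normal Sylow $p$-subgroup for each $p>\rho+1$. This is the first statement.

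By \cite[Theorem 1.1]{LMS}, an irredundant generating set of a soluble group has size at most $\sum_pd_p$, where $d_p$ is the minimal number of generators of a Sylow $p$-subgroup. Lemma~\ref{l:kappa} now gives $\kappa(\Gamma)\le(\rho+1)^2(1+\rho(\rho+1))$.
\end{proof}

For general $\Gamma$, let $R$ be the soluble radical and let $S/R$ be the socle of $\Gamma/R$. The simple factors of $S/R$ have even order, so there are at most $\rho$ of them. By the Schreier property, $\Gamma/S$ is an extension of a soluble group by a subgroup of $\Sym(\rho)$. Therefore
\begin{equation}\label{eq:top}
\begin{gathered}
\text{$\kappa(\Gamma/S)$ is bounded, and so is the number of}\\
\text{nonabelian composition factors of $\Gamma$.}
\end{gathered}
\end{equation}

Let $\nu(U)$ be the product of the orders of the nonabelian composition factors of a group $U$. A subgroup $V\le U$, intersected with a composition series of $U$, induces a subgroup $V_\Sigma$ in each composition factor $\Sigma$, and $\nu(V)=\prod_\Sigma\nu(V_\Sigma)$. In particular $\nu(V)$ divides $\nu(U)$.

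\begin{lem}\label{l:chain}
On any chain of subgroups of $\Gamma$, the function $\nu$ takes a bounded number of values.
\end{lem}

\begin{proof}
By \eqref{eq:top} and the product formula, we may suppose that $\Gamma$ is nonabelian simple. If $\Gamma$ is alternating, its degree is $O(\rho)$. If it is of Lie type over a field of order $p^e$, then both $e$ and the Lie rank are $O(\rho)$. Using permutation matrices, or the adjoint representation written over the prime field, we see in all cases that $\Gamma$ embeds in $\GL_d(p)$ for some prime $p$ and some bounded $d$.

We need the following weak form of Collins's modular version of Jordan's theorem \cite{Co}: there is an absolute constant $c$ such that a nonabelian composition factor of a subgroup of $\GL_d(p)$ either has order at most $2^{cd^2}$ or is of Lie type in characteristic $p$.

The $p$-part of $\nu$ takes at most $d^2$ values on subgroups of $\Gamma$. Suppose that $V\le U\le\Gamma$, and that $\nu(V)$ and $\nu(U)$ have the same $p$-part. Let $\Sigma$ be a composition factor of $U$ of Lie type in characteristic $p$. Then $\nu(V_\Sigma)$ and $|\Sigma|$ have the same $p$-part, so $V_\Sigma$ contains a Sylow $p$-subgroup of $\Sigma$ and $O_p(V_\Sigma)=1$. By Tits's lemma \cite[(1.6)]{Se}, a proper subgroup of $\Sigma$ containing a Sylow $p$-subgroup lies in a proper parabolic subgroup, and hence has the unipotent radical of the latter as a normal subgroup. Thus $V_\Sigma=\Sigma$.

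The other nonabelian composition factors of $U$ are bounded in number and have order at most $2^{cd^2}$. So $\log_2(\nu(U)/\nu(V))$ is bounded. Since each change in $\nu$ along the chain is by a factor of at least $2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:helly}]
Let $h$ be the bound for soluble groups from Lemma~\ref{l:sol}, and let $(C_i)$ be a system of cosets of subgroups $H_i\le\Gamma$. Start with $J=\emptyset$. As long as there is a set $I$ with $|I|\le h$ and $\nu(H_{I\cup J})<\nu(H_J)$, add $I$ to $J$. By Lemma~\ref{l:chain}, this stops with $|J|$ bounded.

Let $R$ be the soluble radical of $H_J$, and let $S/R$ be the socle of $H_J/R$. For $|I|\le h$, the equality $\nu(H_{I\cup J})=\nu(H_J)$ forces $S\le RH_{I\cup J}$.

Suppose that the system is $(|J|+h\,\kappa(H_J/S))$-consistent; this number is bounded by \eqref{eq:top}. Lemma~\ref{l:shrink} gives a coset of $S$ which meets $C_{I\cup J}$ whenever $|I|\le h$. Since $S\le RH_{I\cup J}$, any coset $B$ of $R$ inside it has the same property. So $(C_i\cap B)$ is $h$-consistent, and it is consistent because $\kappa(R)\le h$.
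\end{proof}

\subsection{Basic groups}

The count at the end of the next proof is the one used for the action on subsets in \cite{CMS}.

\begin{lem}\label{l:basic}
Consider a system of cosets of basic subgroups of $S_n$, each subgroup having at most one symmetric orbit of length greater than $2^w$. If the system is $2(w+2)$-consistent, then it is consistent.
\end{lem}

\begin{proof}
Membership of $x\in S_n$ in a coset $Qg$ of the system is expressed by the conditions $\Delta^x=\Delta^g$, for each symmetric orbit $\Delta$ of $Q$ of length at most $2^w$, and $z^x=z^g$, for a generator $z$ of each cyclic factor of odd order. Collect all these conditions. Any $2(w+2)$ of them can be satisfied together.

Call one of the cycles $z$ \emph{pinned} if one of the sets $\Delta$ meets $\supp z$ without containing it, or if one of the cycles $z'$ overlaps $z$ without being a power of it. In the first case, a permutation centralizing $z$ and preserving $\Delta$ is trivial on $\supp z$. In the second, the same is true of a permutation centralizing $z$ and $z'$. So two of the conditions determine $x$ on $\supp z$, and we replace the condition on $z$ by the resulting conditions on the singletons in $\supp z$. If $z$ is not pinned, we replace $z^x=z^g$ by $(\supp z)^x=(\supp z)^g$.

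All the new conditions prescribe the image of a set, and any $w+2$ of them can be satisfied together. In the Boolean algebra generated by these sets, the support of an unpinned cycle is an atom. This has two consequences. First, each of the sets contains at most $2^w$ atoms. Second, a solution of the new conditions can be altered on the supports of the unpinned cycles, without changing their images, to give a solution of the old ones. (Conditions on two generators of the same cyclic group are compatible, hence equivalent.)

Suppose, then, that $\Delta_j^x=\Delta_j'$, for $1\le j\le h$, is a minimal unsatisfiable set of new conditions. For every proper subset $I$ of $\{1,\dots,h\}$, the sets $\bigcap_{j\in I}\Delta_j$ and $\bigcap_{j\in I}\Delta'_j$ have the same size. Let $\delta$ be the difference of the two sizes when $I=\{1,\dots,h\}$. By inclusion--exclusion, the number of points lying in $\Delta_j$ precisely for $j\in I$ exceeds the corresponding number for the $\Delta_j'$ by $(-1)^{h-|I|}\delta$. As there is no solution, $\delta\ne0$. The excess is then positive for half of the $2^{h-1}$ sets $I$ containing $1$, so $\Delta_1$ contains at least $2^{h-2}$ atoms. Hence $h\le w+2$, a contradiction.
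\end{proof}

\subsection{Removing the tied elements}

We turn to part (2) of Theorems~\ref{t:alt} and~\ref{t:sym}. Trivial orbits do not affect the complexity. So we fix a nonempty family $(H_i)$ of proper subgroups of $S_n$, with repetitions allowed, such that
\[ r(H_i),\ s(H_i),\ \log_2m(H_i)\ \le\ w. \]
From now on \emph{bounded} means at most a fixed power of $w$. Call a family of subgroups $(R_i)$, with the same indices, \emph{good} if there is a bounded $h$ such that every $h$-consistent system consisting of one coset of each $R_i$ is consistent. We must show that $(H_i)$ is good.

A $p$-group whose abelian subgroups have rank at most $w$ is generated by $O(w^2)$ elements \cite{Ol}. So there is a bounded integer $\rho\ge2$ such that every $H_i/N(H_i)$ has sectional rank at most $\rho$. For a nonempty set $J$ of indices, put $N_J=\bigcap_{j\in J}N(H_j)$. This group is basic by Corollary~\ref{c:loose}, and $H_J/N_J$ embeds in $\prod_{j\in J}H_j/N(H_j)$. By Proposition~\ref{p:helly},
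\begin{equation}\label{eq:quot}
\text{if $|J|$ is bounded, then so is $\kappa(H_J/N_J)$.}
\end{equation}

The hypothesis on $s$ enters through the following lemma.

\begin{lem}\label{l:stable}
For each prime $p$ there is a nonempty set $J_p$ of at most $1+2w(w+3)$ indices such that, for every $i$, all elements of order $p$ in $N_{J_p}\cap H_i$ are loose in $H_i$.
\end{lem}

\begin{proof}
Let $b_i$ be the largest number of disjoint $p$-cycles in $H_i$, and choose $i_0$ so that $b=b_{i_0}$ is least. Let $\Lambda$ be the union of the supports of the $p$-cycles in $N(H_{i_0})$. As this group is basic, $|\Lambda|\le2pb$.

Start with $J=\{i_0\}$, and suppose that some $y\in N_J\cap H_i$ of order $p$ is tied in $H_i$. All cycles of $y$ lie in $N_J$. Deleting those which lie in $H_i$, we may suppose that none of them does. Then $\supp y\subseteq\Lambda$, and
\[ |\supp y|\ge\frac{pb_i}{w}\ge\frac{|\Lambda|}{2w}. \]
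Add $i$ to $J$, say that the points of $\supp y$ have been \emph{hit}, and repeat. It suffices to show that no point is hit more than $w+3$ times.

Suppose that $a$ is hit at the step just described. Let $O$ and $O'$ be its orbits under $N_J$ and $N(H_i)$ respectively. Assume first that $O'$ is symmetric. Then $y$ does not preserve $O'$, since the cycle of $y$ through $a$ is not in $H_i$. So $y$ takes $O'$ to another symmetric orbit of the same length, and $|O'|\le m(H_i)\le2^w$. Moreover $O\cap O'$ and its image under $y$ are disjoint subsets of $O$. The orbit of $a$ under $N_{J\cup\{i\}}$ thus has length at most $\min(2^w,|O|/2)$. This can happen at most $w+1$ times.

If instead $O'$ is cyclic, then the cycles through $a$ in $N_{J\cup\{i\}}$ are all powers of one cycle of prime length. A further hit removes them all, and $a$ cannot be hit after that.
\end{proof}

\subsection{End of the proof}

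There may be many primes, so we cannot use all the sets $J_p$ at once. We use them simultaneously for the small primes, and one at a time for the others.

Let $J$ be the union of the $J_p$ with $p\le\rho+1$; its size is bounded. Put $T=N_J$ and $Q_i=T\cap H_i$. By Lemma~\ref{l:shrink} and \eqref{eq:quot}, it is enough to prove that $(Q_i)$ is good.

Since $T$ is basic, every element of $Q_i$ of prime order $p\le\rho+1$ is loose in $Q_i$. By Corollary~\ref{c:loose}, no such prime divides $|Q_i:N(Q_i)|$, and $N(Q_i)$ contains all cycles of prime length in $Q_i$. In particular it contains the basic group $T\cap N(H_i)$, so $Q_i/N(Q_i)$ is a section of $H_i/N(H_i)$. Thus $Q_i/N(Q_i)$ has sectional rank at most $\rho$, and it is soluble because its order is odd. By Lemma~\ref{l:sol}, its Fitting length is at most $2$.

The transpositions in $Q_i$ are those common to all $H_j$ with $j\in J\cup\{i\}$. A symmetric orbit of $N(Q_i)$ of length greater than $2^w$ must therefore be the intersection of the longest orbits of these groups $Y(H_j)$, and so there is at most one. By Lemma~\ref{l:basic}, the family $(N(Q_i))$ is good. Two applications of the next lemma now show that $(Q_i)$ is good, which completes the proof of Theorems~\ref{t:alt} and~\ref{t:sym}.

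\begin{lem}
Suppose that $N(Q_i)\le R_i'\trianglelefteq R_i\le Q_i$ and that $R_i/R_i'$ is nilpotent, for every $i$. If $(R_i')$ is good, then so is $(R_i)$.
\end{lem}

\begin{proof}
Let $h$ be the bound for $(R_i')$. Take cosets $D_i=R_id_i$, and define $\pi_i\colon D_i\to R_i/R_i'$ by $\pi_i(x)=R_i'xd_i^{-1}$.

Fix a prime $p$ and put $T_p=T\cap N_{J_p}$. For $j\in J_p$ we have $T_p\le N(Q_j)\le R_j\le T$, so $T_p=R_{J_p}\cap N_{J_p}$. Hence $T_p$ is normal in $R_{J_p}$, and the quotient embeds in $H_{J_p}/N_{J_p}$. By Lemma~\ref{l:shrink} and \eqref{eq:quot} there is a bounded $h'$, independent of $p$, with the following property: if $(D_i)$ is $h'$-consistent, then $(D_i\cap B_p)$ is $h$-consistent for some coset $B_p$ of $T_p$. Assume that $(D_i)$ is $h'$-consistent, and choose such a $B_p$ for each $p$.

All elements of order $2$ or $p$ in $T_p\cap H_i$ are loose in that group. By Corollary~\ref{c:loose}, all its $p$-elements lie in $N(T_p\cap H_i)$. The latter is generated by cycles of prime length in $Q_i$, so it lies in $N(Q_i)\le R_i'$. Thus the image of $T_p\cap R_i$ in $R_i/R_i'$ has order prime to $p$. It follows that the $p$-part of $\pi_i(x)$ has a constant value $\gamma_{i,p}$ for $x\in D_i\cap B_p$. Put $\gamma_i=\prod_p\gamma_{i,p}$.

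Let $I$ be a nonempty set of at most $h$ indices. The image of $D_I$ under $(\pi_i)_{i\in I}$ is a coset in the nilpotent group $\prod_{i\in I}R_i/R_i'$, so it is the product of its projections to the Sylow subgroups. The projection at $p$ contains $(\gamma_{i,p})_{i\in I}$, because $D_I$ meets $B_p$. So the image contains $(\gamma_i)_{i\in I}$.

This says that the cosets $\pi_i^{-1}(\gamma_i)$ of the groups $R_i'$ form an $h$-consistent system. They therefore have a common element, and it lies in every $D_i$.
\end{proof}

\section{Examples}\label{s:ex}

Except in Example~\ref{e:sets}, we take $G=A_n$ and write $\RC(H)$ for the complexity of its action on the cosets of $H$. In a system of cosets of conjugates of $H$, we may always conjugate and translate so that the first member is $H$. Hence $\RC(H)\le h+1$ provided that every $h$-consistent system of cosets in $H$, of subgroups of the form $H\cap H^g$, is consistent. In particular $\RC(H)\le\kappa(H)+1$.

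\begin{ex}
\emph{The rank of $N(H)$ cannot be bounded once $k\ge3$.} Let $H\ne1$ be generated by any number of disjoint cycles of odd prime length. Each $H\cap H^g$ is basic, so it is generated by some of these cycles. A coset of it in $H$ is obtained by prescribing the exponents of the others, and we may take $h=2$. Thus $\RC(H)\le3$, with equality for $n\ge6$ by \cite{GG}.
\end{ex}

\begin{ex}
\emph{The bound on $s$ has the right order.} Let $z_1,\dots,z_b$ be disjoint $3$-cycles, $b\ge3$, and let $H=\langle z_1z_2,z_3,\dots,z_b\rangle$. Then $r(H)=1$ and $s(H)=(b-2)/2$. By Theorem~\ref{t:alt} and Lemma~\ref{l:kappa}(3),
\[ (b-2)/6\le\RC(H)\le b+1. \]
Note that $H$ has index $3$ in a group of the previous example.
\end{ex}

\begin{ex}
\emph{The bound on $r$ has the right order.} Let $d\ge2$ and $n=d\,3^d$. Let $H=E_1\times\dots\times E_d$, where the groups $E_j\cong\mathbb F_3^d$ are regular on disjoint sets $O_j$. Then $N(H)=1$, $r(H)=d^2$ and $s(H)=0$. We claim that $\RC(H)\le2d+1$.

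Let $W=H\cap H^g$, and join $j$ to $l$ when some orbit of $H^g$ meets both $O_j$ and $O_l$. For each connected component, the union of the corresponding $O_j$ is also a union of $H^g$-orbits. So $W$ is the direct product of its restrictions to these unions. An element of $W$ which fixes a point is trivial on its $H$-orbit and on its $H^g$-orbit. Hence each restriction projects injectively to each $E_j$ in the component.

A coset of $W$ in $H$ is therefore defined by conditions of two kinds: $x_j$ lies in a given affine subspace, or $x_l=\alpha(x_j)$ for a given affine bijection $\alpha$. Take an unsatisfiable set of such conditions, which we may suppose to connect the variables involved. At most $d-1$ of them express all these variables in terms of a single one. Each condition then confines that variable to an affine subspace of $\mathbb F_3^d$, possibly empty, and at most $d+1$ of these subspaces already have empty intersection. So we may take $h=2d$, which proves the claim.

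By contrast, a regular subgroup $H\cong\mathbb F_3^{d^2}$ has the same values of $r$ and $s$, and the bound on orbit lengths in \S\ref{s:lower} gives $\RC(H)\ge(d^2-1)/2$. So $r$ and $s$ do not determine the complexity up to a constant factor.
\end{ex}

\begin{ex}\label{e:sets}
\emph{The bound on $\log_2 m$ has the right order.} For $m\le n/2$, the action of $S_n$ on $m$-subsets has $m(H)=m$, and its complexity is $2+\lfloor\log_2m\rfloor$ \cite{CMS}.
\end{ex}

\begin{ex}\label{e:semireg}
Let $H$ be any group, embedded in $A_n$ with eight regular orbits and $n=8|H|$. Let $W\le H$. For any three $W$-orbits there is an element $c$ of order $3$ which centralizes $W$ and has their union as its support. If $x\in\cl W$, then $[x,c]$ lies in $H$ and moves at most $6|W|<n$ points, so it is trivial. Thus $x$ preserves every union of three $W$-orbits, and hence every $W$-orbit. As $H$ is semiregular, $x\in W$. So $\cl W=W$ for all $W\le H$, and Lemma~\ref{l:closure} gives
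\[ \kappa(H)\le\RC(H)\le\kappa(H)+1. \]
\end{ex}

\end{document}
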